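\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\vr}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\hat}{\widehat}

\title[Motif Estimation via Snowball Sampling]{Motif Estimation via Snowball Sampling: Minimax Rates and Asymptotic Normality}
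\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In snowball sampling, a large network is explored for $r$ waves around randomly chosen seed vertices. The cases $r=0$ and $r=1$ are subgraph sampling and neighborhood sampling. We determine, up to constant factors, the minimax risk of estimating motif counts from such a sample. The result holds for every connected motif and every $r$, uniformly in the size of the network, its maximum degree $d$, and the sampling ratio $p$. It extends to induced counts and to all linear combinations of counts. The risk has a phase transition at $pd=1$, with an explicit combinatorial exponent on each side. It is attained by an unbiased estimator which needs neither the inclusion probabilities nor $d$, whereas the Horvitz--Thompson estimator can lose a polynomial factor even when its weights are known. We also settle, in a corrected form, a conjecture of Klusowski and Wu on neighborhood sampling, and obtain central limit theorems and confidence intervals for rate-optimal estimators.
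\end{abstract}

\maketitle

\section{Introduction}

Large networks are often studied by tracing links: a few individuals are asked for their contacts, these contacts are asked for theirs, and so on. The statistical study of this design goes back to Goodman \cite{goodman} and Frank \cite{frank}. A basic task is to estimate how often a small pattern, or motif, occurs in the whole network. Link tracing makes this task difficult in two ways. The probability of observing a given copy of the motif depends on parts of the network which may not have been observed, so the Horvitz--Thompson (HT) estimator cannot in general be computed (see \cite{oz}). In addition, a single seed can expose many copies at once, which creates strong dependence.

Much more is known when no links are traced and only the subgraph induced by the seeds is observed. In that model, Klusowski and Wu \cite{kw} proved that the HT estimator is minimax rate optimal under a degree constraint, and Bhattacharya, Das, and Mukherjee \cite{bdm} characterized its consistency and asymptotic normality. The latter paper ends by asking whether neighborhood sampling, snowball sampling, or random walks can give better accuracy, and it points out that little is known about fluctuations in these models. For neighborhood sampling, Klusowski and Wu \cite{kw} improved on the HT estimator, studied lower bounds for cliques and for motifs with at most four vertices, and conjectured the optimal rate for all induced counts. Mandal and Chatterjee \cite{mc} obtained limit theorems for sampled counts when the network follows a stochastic block model. For several waves, unbiased strategies were developed by Oguz-Alper and Zhang \cite{oz}, but to our knowledge the optimal accuracy has not been determined for any motif.

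In this paper we find the optimal accuracy for all motifs and any number of waves. The model is defined in Section \ref{sec:model}, and the results are outlined in Section \ref{sec:summary}.

\subsection{The Snowball Sampling Model}\label{sec:model}

Let $\cG(n,d)$ be the set of simple graphs on $\{1,\ldots,n\}$ with maximum degree at most $d$, and let $G\in\cG(n,d)$ be unknown. The set of {\it seeds} is $S=\{v:X_v=1\}$, where the $X_v$ are independent $\operatorname{Ber}(p)$ variables. Fix an integer $r\ge0$. For $r\geq1$ and a set of vertices $U$, write
$$B_G(U):=\{v:\operatorname{dist}_G(v,U)\le r-1\}.$$
The {\it $r$-wave snowball sample} consists of $S$ and the lists of neighbors of all vertices in $B_G(S)$. The case $r=1$ is neighborhood sampling. The $0$-wave sample is the subgraph induced by $S$.

We say that a set $C$ of vertices {\it reveals} an edge $e$ of $G$ if $C\cap B_G(e)\neq\emptyset$ (when $r\ge1$), or if $e\subseteq C$ (when $r=0$). The sample thus amounts to $S$ together with the edges that it reveals. It determines the sample generated by any subset of $S$.

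A {\it motif} is a fixed connected graph $H$ with at least two vertices, and $N(H,G)$ is the number of subgraphs of $G$ isomorphic to $H$. More generally, a {\it motif parameter} is a function
\begin{equation}\label{eq:f}
f(G)=\sum_{H\in\cH}c_HN(H,G),
\end{equation}
where $\cH$ is a finite non-empty family of pairwise non-isomorphic motifs and all $c_H\ne0$. Examples include the sums of powers of the degrees, the traces of powers of the adjacency matrix, and the number of induced copies of a motif,
\begin{equation}\label{eq:ind}
N_{\rm ind}(H,G)=\sum_{F:\,|V(F)|=|V(H)|}(-1)^{|E(F)|-|E(H)|}N(H,F)N(F,G),
\end{equation}
where the sum is over isomorphism classes. We study the minimax risk
$$\cR_r(f;n,d,p):=\inf_{\hat f}\max_{G\in\cG(n,d)}\Ex\big[(\hat f-f(G))^2\big].$$
Here $\hat f$ is any function of the $r$-wave sample. It may be randomized and may depend on $n$, $d$, and $p$.

\subsection{Summary of Results}\label{sec:summary}

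\begin{itemize}
\item We determine the order of $\cR_r(f;n,d,p)$ for every $f$ and $r$, with no logarithmic gap (Theorem \ref{thm:main}). For $pd\le1$ it is governed by the number of seeds needed to reveal the motif. For $pd>1$ and $r\ge2$ it is governed by a different invariant, the size of the smallest ball around an edge of the motif.
\item We construct an exactly unbiased estimator which attains this rate, whenever the rate is non-trivial, without using inclusion probabilities or the maximum degree.
\item We find the minimax risk of neighborhood sampling for every induced count in the setting of Klusowski and Wu (Theorem \ref{thm:kw}). Their conjectured formula holds after a minimum in it is replaced by a maximum.
\item We prove a central limit theorem (CLT) for rate-optimal estimators and derive confidence intervals (Theorem \ref{thm:clt} and Corollary \ref{cor:ci}).
\item We extend the rates to seeds drawn without replacement, and compare them with the best sequential design of a given cost (Section \ref{sec:other}).
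\end{itemize}

\subsection{Asymptotic Notations}

We write $x\lesssim y$, or $y\gtrsim x$, if $x\le Cy$ for a constant $C$ depending only on $r$ and on the motif or motif parameter. Further dependence is shown by subscripts. We write $x\asymp y$ if $x\lesssim y\lesssim x$, and $x_n\gg y_n$ if $y_n/x_n\to0$.

\section{Statements of the Main Results}

Throughout, $0<p\le\frac12$.

\subsection{The Minimax Rate}

The rate is expressed through two invariants of the motif.

\begin{definition}\label{def:exp}
Let $H$ be a motif with $k$ vertices. Let $\tau_r(H)$ be the smallest size of a subset of $V(H)$ which reveals every edge in the graph $H$. For $r\ge2$, let $a_r(H):=\min_{e\in E(H)}|B_H(e)|$. Set
$$\gamma_0(H):=1,\qquad\gamma_1(H):=2,\qquad\gamma_r(H):=2a_r(H)-1\quad(r\ge2).$$
Finally, define
$$\nu_r(H):=nd^{2k-1}\times\begin{cases}(pd)^{-\tau_r(H)}&\text{if }pd\le1,\\ (pd)^{-\gamma_r(H)}&\text{if }pd>1,\end{cases}
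\qquad \rho_r(H):=\min\{\nu_r(H),\,n^2d^{2k-2}\}.$$
\end{definition}

Note that $\tau_0(H)=k$ and that $\tau_1(H)$ is the vertex cover number. Since $N(H,G)\le nd^{k-1}$, the second term in $\rho_r(H)$ bounds the risk of the estimator $0$.

\begin{theorem}\label{thm:main}
Fix $r\ge0$ and a motif parameter $f$ as in \eqref{eq:f}.
\begin{enumerate}
\item[(a)] For all $n\ge d\ge\max_{H\in\cH}|V(H)|$ and all $p\in(0,\frac12]$,
$$\cR_r(f;n,d,p)\asymp\max_{H\in\cH}\rho_r(H).$$
\item[(b)] For every motif $H$ there is a randomized estimator, defined in terms of $H$, $r$, and $p$ only, which is unbiased for $N(H,G)$ for every graph $G$, and whose variance is $\lesssim\nu_r(H)$ on every class $\cG(n,d)$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:proof}. The upper bound uses the estimators of Section \ref{sec:est}. For the lower bound, we show that cancellation between the terms of \eqref{eq:f} never makes estimation easier. We then hide copies of a single motif, by a parity constraint when $pd\le1$, and inside balls which contain no seed when $pd>1$. The case $r=0$ is included for comparison; for induced counts it is essentially \cite[Theorem 1]{kw}.

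\begin{remark}\label{rem:threshold}
By Theorem \ref{thm:main}, the normalized count $N(H,G)/(nd^{k-1})$ can be estimated consistently, uniformly over $\cG(n,d)$, if and only if
$$p\gg\frac1d\Big(\frac dn\Big)^{1/\tau_r(H)}.$$
For bounded degrees this reads $np^{\tau_r(H)}\to\infty$. Thus $r$ waves replace the exponent $k$ in the threshold for subgraph sampling \cite{bdm} by $\tau_r(H)$.
\end{remark}

\begin{example}
The exponents of some motifs with $k$ vertices are as follows.
\begin{center}
\begin{tabular}{lccc}
\hline
$H$ & $\tau_1$ & $\tau_r$ $(r\ge2)$ & $\gamma_r$ $(r\ge2)$\\
\hline
clique & $k-1$ & $1$ & $2k-1$\\
star & $1$ & $1$ & $2k-1$\\
cycle & $\lceil k/2\rceil$ & $\lceil k/(2r)\rceil$ & $2\min\{k,2r\}-1$\\
path & $\lfloor k/2\rfloor$ & $\lceil(k-1)/(2r)\rceil$ & $2\min\{k,r+1\}-1$\\
\hline
\end{tabular}
\end{center}
Taking $d=n$ removes the degree constraint. With $m=np\ge 1$ expected seeds, the optimal root mean squared error for the density $N(H,G)/n^k$ is then of order $m^{-\gamma_r(H)/2}$. For triangles this is $m^{-1/2}$ with no waves, $m^{-1}$ with one wave, and $m^{-5/2}$ with two waves. Any fixed number of further waves leaves this order unchanged.
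\end{example}

\subsection{The Optimal Estimators}\label{sec:est}

Let $H$ have $k$ vertices, and let $\Phi$ be the set of {\it embeddings} (injective homomorphisms) of $H$ into $G$. For $A\subseteq V(G)$ put $Y_A:=\prod_{v\in A}(X_v/p)$, with $Y_\emptyset=1$. Our estimators have the form
\begin{equation}\label{eq:est}
\frac1{|Aut(H)|}\sum_{\varphi\in\Phi}K_\varphi,
\end{equation}
with one of three choices of weights.
\begin{itemize}
\item[--] {\it Cover weights.} Fix a set $C\subseteq V(H)$ of size $\tau_r(H)$ which reveals all edges of $H$, and put $K_\varphi:=Y_{\varphi(C)}$. For $r=0$ this gives the HT estimator.
\item[--] {\it Jackknife weights} $(r=1)$. Put $K_\varphi:=\sum_{x\in V(H)}Y_{\varphi(V(H)\setminus\{x\})}-(k-1)Y_{\varphi(V(H))}$.
\item[--] {\it Leave-out weights} $(r\ge2)$. Call $e\in E(H)$ {\it hidden} for $\varphi$ if the edge $\varphi(e)$ is not revealed by $S\setminus\varphi(V(H))$, the set of seeds outside the copy. Let $D_\varphi$ be the union of the pairs $\varphi(e)$ over the hidden edges $e$, and put $K_\varphi:=Y_{D_\varphi}$.
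\end{itemize}

In each case $\Ex[K_\varphi]=1$. For the leave-out weights this holds because $D_\varphi$ is a subset of $\varphi(V(H))$ which is determined by the seeds outside $\varphi(V(H))$. In each case, too, $K_\varphi=0$ unless all edges of the copy are revealed, and the weight of a revealed copy can be computed from the sample. Hence \eqref{eq:est} is an unbiased estimator of $N(H,G)$.

Let $\hat N_r(H,G)$ be the estimator \eqref{eq:est} with the cover weights if $r=0$ or $pd\le1$, and otherwise with the jackknife weights $(r=1)$ or the leave-out weights $(r\ge2)$. We will show that $\vr[\hat N_r(H,G)]\lesssim\nu_r(H)$. The estimator in Theorem \ref{thm:main}(b) makes this choice from the data, separately for each copy.

\begin{remark}
The cover weights are close to the restricted ancestor strategies of \cite{oz}. The use of negative weights to reduce correlation in neighborhood sampling is due to \cite{kw}. The leave-out weights appear to be new. They are in the spirit of the Good--Turing estimator \cite{good}, Thompson's estimators for adaptive cluster sampling \cite{thompson}, and the hull estimators of Baldin and Rei\ss{} \cite{br} and Last and Molchanov \cite{lm}.
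\end{remark}

\begin{example}[The HT estimator is suboptimal even if its weights are known]
Let $H=K_2$, $r=2$, and $pd\ge2$, so that the minimax risk is of order $n/p^3$. Put $b=\lfloor1/p\rfloor$. Form a cluster by joining an independent set of $b$ hubs completely to $\lfloor d/b\rfloor-1$ disjoint cliques of size $b$. Let $G$ consist of $\lfloor n/d\rfloor$ such clusters and isolated vertices. The event that a given cluster has a seed among its hubs has probability bounded away from $0$ and $1$. On this event all edges of the cluster are revealed. Off this event, the edges of a clique are missed unless the clique contains a seed, so they are missed with probability at least $\frac14$. As the HT weights are at least $1$, the two conditional means of the contribution of the cluster differ by $\gtrsim db$. The HT estimator therefore has variance $\gtrsim nd/p^2$, which is too large by the factor $pd$.
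\end{example}

\subsection{The Conjecture of Klusowski and Wu}

In \cite{kw} the number of vertices is unrestricted, and the induced count is bounded instead. The next result gives the risk in that setting.

\begin{theorem}\label{thm:kw}
Let $r=1$, and let $H$ be a motif with $k\ge3$ vertices. For all integers $d\ge k$ and $s\ge1$,
$$\inf_{\hat N}\sup_G\Ex\big[(\hat N-N_{\rm ind}(H,G))^2\big]\asymp\min\left\{s^2,\ s\max\Big\{\frac d{p^{k-1}},\frac{d^{k-2}}{p^2}\Big\}\right\},$$
where the supremum is over all graphs with maximum degree at most $d$ and $N_{\rm ind}(H,G)\le s$.
\end{theorem}

\begin{remark}
For small $\varepsilon$, the sampling ratio needed for an error of $\varepsilon s$ is therefore of order
$$\max\left\{\Big(\frac d{s\varepsilon^2}\Big)^{\frac1{k-1}},\Big(\frac{d^{k-2}}{s\varepsilon^2}\Big)^{\frac12}\right\},$$
as long as this quantity is small. It depends on $H$ only through $k$, as conjectured in \cite[Section 1.2]{kw}. The formula printed there has the minimum of the same two terms. The terms coincide for $k=3$. For $k\ge4$, Theorem \ref{thm:kw} shows that the minimum has to be replaced by the maximum.
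\end{remark}

\subsection{Asymptotic Normality and Confidence Intervals}\label{sec:clt}

Now let $d$ and $p$ depend on $n$, and let $G_n\in\cG(n,d)$. Define
$$\delta_n:=\begin{cases}(d/n)(pd)^{-\tau_r(H)}&\text{if }pd\le1,\\ d^{\max\{1,r-1\}}/n&\text{if }pd>1.\end{cases}$$

\begin{theorem}\label{thm:clt}
Let $\sigma_n^2:=\vr[\hat N_r(H,G_n)]$. If $\sigma_n^2\gg\delta_n^{1/3}\nu_r(H)$, then
$$\frac{\hat N_r(H,G_n)-N(H,G_n)}{\sigma_n}\stackrel{D}{\to}N(0,1).$$
\end{theorem}

The hypothesis holds whenever $\delta_n\to0$ and the variance is of the worst-case order $\nu_r(H)$. For example, suppose that $d$ is bounded, $pd\le1$, and $N(H,G_n)\gtrsim n$. The cover weights have non-negative covariances, so $\sigma_n^2\gtrsim np^{-\tau_r(H)}$. The CLT then holds everywhere above the threshold of Remark \ref{rem:threshold}.

Confidence intervals can be obtained by the method of interpenetrating subsamples of Mahalanobis \cite{mahalanobis}. Fix $J\ge2$ and define $p'\in[p/J,p]$ by $(1-p')^J=1-p$. Give each seed an independent random subset of $\{1,\ldots,J\}$, formed by keeping each index with probability $p'$ and conditioning on a non-empty outcome. Let $S_j$ be the set of seeds whose subset contains $j$. Then $S_1,\ldots,S_J$ are independent seed sets with sampling ratio $p'$, and their snowball samples can be computed from the data.

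\begin{corollary}\label{cor:ci}
Suppose the hypothesis of Theorem \ref{thm:clt} holds at the sampling ratio $p'$. Let $\overline N$ and $\hat\sigma^2$ be the sample mean and sample variance of the $J$ estimates $\hat N_r(H,G_n)$ computed from $S_1,\ldots,S_J$. Then
$$\Pr\left(|N(H,G_n)-\overline N|\le t_{J-1,\alpha/2}\,\frac{\hat\sigma}{\sqrt J}\right)\to1-\alpha,$$
where $t_{J-1,\alpha/2}$ is the upper $\alpha/2$ quantile of Student's distribution with $J-1$ degrees of freedom. The expected length of the interval is $\lesssim_{J,\alpha}\sqrt{\nu_r(H)}$.
\end{corollary}

\subsection{Other Sampling Designs}\label{sec:other}

In this section $k:=\max_{H\in\cH}|V(H)|$ and $k\le d\le n$. We first fix the number of seeds.

\begin{corollary}\label{cor:fixed}
There is a constant $m_0=m_0(f,r)$ with the following property. If $m$ seeds are drawn uniformly without replacement, where $m_0\le m\le n/4$, then Theorem \ref{thm:main}(a) holds with $p=m/n$.
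\end{corollary}

Additional waves have a cost, so it is also natural to compare designs by the number of neighbor lists that they read. A {\it sequential design with budget $m$} reads at most $m$ lists, choosing each vertex by an arbitrary randomized rule based on what it has seen. This includes every random walk exploration.

\begin{proposition}\label{ppn:seq}
There is a constant $c=c(f)>0$ such that for $1\le m\le cn$, the minimax risk for $f$ on $\cG(n,d)$, optimized over all sequential designs with budget $m$, is
$$\asymp\frac{n^2d^{2k-2}}m\min\Big\{1,\frac n{md}\Big\}.$$
\end{proposition}

In particular, once $m\ge n/d$, no exploration rule improves on the worst-case rate of neighborhood sampling with the same budget.

\subsection{Organization}

Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:discussion} lists some open problems. Theorem \ref{thm:kw} is proved in Appendix \ref{app:kw}. The results of Sections \ref{sec:clt} and \ref{sec:other} are proved in Appendices \ref{app:clt} and \ref{app:other}.

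\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

When the motif is clear we write $k,\tau,a,\gamma,\nu$ for its number of vertices and for the quantities of Definition \ref{def:exp}. In the upper bounds, $d$ may be any real number which bounds the degrees. Since $H$ is connected, at most $d^{k-j}$ embeddings take prescribed values at $j\ge1$ given vertices of $H$. In particular, $|\Phi|\le nd^{k-1}$.

Put $\xi_v:=X_v/p-1$ and $\xi_A:=\prod_{v\in A}\xi_v$, so that $Y_A=\sum_{A'\subseteq A}\xi_{A'}$. The {\it overlap} of vertex sets $A_1,\ldots,A_\ell$ is
$$o:=\sum_{j=1}^\ell|A_j|-\Big|\bigcup_{j=1}^\ell A_j\Big|=\sum_{j=2}^\ell|A_j\cap(A_1\cup\cdots\cup A_{j-1})|.$$
If the collection is divided into blocks, the overlaps of the blocks add up to at most $o$. Since $\Ex|\xi_v|^j\le2p^{1-j}$ for $j\ge1$, sets of size at most $k$ satisfy
\begin{equation}\label{eq:overlap}
\Ex|\xi_{A_1}\cdots\xi_{A_\ell}|\lesssim_\ell p^{-o}.
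\end{equation}

\subsection{The Cover and Jackknife Weights}

Both weights can be written as
\begin{equation}\label{eq:poly}
K_\varphi-1=\sum_{A\subseteq V(H):\ j_0\le|A|\le j_1}c_A\xi_{\varphi(A)},\qquad|c_A|\le k.
\end{equation}
For the cover weights, $c_A=\ind\{A\subseteq C\}$ and $(j_0,j_1)=(1,\tau)$. For the jackknife weights, $c_A=1-|A|$ and $(j_0,j_1)=(2,k)$. Let $\kappa_\ell$ denote the $\ell$-th cumulant.

\begin{lemma}\label{lm:poly}
If \eqref{eq:poly} holds with $j_0\ge1$, then for every $\Psi\subseteq\Phi$ and $\ell\ge2$,
$$\Big|\kappa_\ell\Big(\sum_{\varphi\in\Psi}K_\varphi\Big)\Big|\lesssim_\ell|\Psi|\,d^{k(\ell-1)}\max\big\{(pd)^{-\ell j_0/2},(pd)^{-(\ell-1)j_1}\big\}.$$
\end{lemma}

\begin{proof}
Expand by multilinearity. The joint cumulant of $\xi_{\varphi_1(A_1)},\ldots,\xi_{\varphi_\ell(A_\ell)}$ vanishes if the intersection graph of the sets $\varphi_j(A_j)$ is disconnected, or if some vertex lies in exactly one of them. In the remaining cases the overlap satisfies $\ell j_0/2\le o\le(\ell-1)j_1$. By \eqref{eq:overlap} and the moment-cumulant formula, the joint cumulant is then $\lesssim_\ell p^{-o}$ in absolute value.

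Reorder the sets so that, for $j\ge2$, the $j$-th one meets the union of its predecessors in $o_j\ge1$ vertices. There are $|\Psi|$ choices for $\varphi_1$, and then $\lesssim_\ell d^{k-o_j}$ choices for each $\varphi_j$. Since $\sum_jo_j=o$, the terms with overlap $o$ contribute $\lesssim_\ell|\Psi|d^{k(\ell-1)}(pd)^{-o}$.
\end{proof}

The maximum is attained by the second term if $pd\le1$, and by the first if $pd>1$. Taking $\ell=2$ gives $\vr[\hat N_r(H,G)]\lesssim\nu$ whenever $pd\le1$ or $r\le1$.

\subsection{The Leave-Out Weights}\label{sec:lo}

Let $r\ge2$ and $pd\ge1$, and put
$$M:=p^{-a}d^{k-a},\qquad\text{so that}\qquad\nu=npM^2.$$
For $E\subseteq E(H)$, let $V(E)$ be the set of endpoints of the edges in $E$. If $E_\varphi$ is the set of hidden edges, then
$$K_\varphi-1=\sum_{E'\subseteq E(H)}\ind\{E_\varphi=E'\}\sum_{\emptyset\ne A\subseteq V(E')}\xi_{\varphi(A)},\qquad
\ind\{E_\varphi=E'\}=\sum_{E\supseteq E'}(-1)^{|E\setminus E'|}\ind\{E\subseteq E_\varphi\}.$$
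Let $\cI$ be the set of triples $i=(\varphi,E,A)$ with $\varphi\in\Phi$, $E\subseteq E(H)$, and $\emptyset\ne A\subseteq V(E)$. For such a triple define
$$A_i:=\varphi(A),\qquad U_i:=\varphi(V(E)),\qquad B_i:=B_G(U_i),\qquad\Gamma_i:=B_i\setminus\varphi(V(H)).$$
Then $K_\varphi-1$ is the sum, over the triples with first entry $\varphi$, of the variables
$$Z_i:=c_i\,\xi_{A_i}\ind\{S\cap\Gamma_i=\emptyset\},$$
where the $c_i$ are constants with $|c_i|\le2^{|E(H)|}$.

Write $i\sim i'$ if $U_i\cap B_{i'}\ne\emptyset$, that is, if $\operatorname{dist}_G(U_i,U_{i'})\le r-1$. This relation is reflexive and symmetric. The variable $Z_{i'}$ depends only on the seeds in $B_{i'}$, so it does not involve $(X_v)_{v\in A_i}$ when $i'\not\sim i$. Since $\Gamma_i\cap A_i=\emptyset$, integrating over $(X_v)_{v\in A_i}$ gives
\begin{equation}\label{eq:centered}
\Ex\big[Z_i\mid (Z_{i'})_{i'\not\sim i}\big]=0.
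\end{equation}
Thus unrelated terms are uncorrelated, even if a single seed can affect both of them.

Let $\cI_\lambda:=\{i\in\cI:|B_i|\le\lambda/p\}$. The {\it level} of a tuple $(i_1,\ldots,i_\ell)$ is the least integer $\lambda\ge1$ such that all its entries lie in $\cI_\lambda$. Its overlap is that of $A_{i_1},\ldots,A_{i_\ell}$. If $\ell\le4$ and the level is $\lambda$, then some $\Gamma_{i_j}$ has at least $(\lambda-1)/p-5k$ vertices outside $A_{i_1}\cup\cdots\cup A_{i_\ell}$. The product $Z_{i_1}\cdots Z_{i_\ell}$ vanishes if one of these vertices is a seed. By independence and \eqref{eq:overlap},
\begin{equation}\label{eq:moment}
\Ex|Z_{i_1}\cdots Z_{i_\ell}|\lesssim p^{-o}e^{-\lambda}.
\end{equation}
The next lemma shows that there are few terms of low level. This is where the exponent $a$ enters.

\begin{lemma}\label{lm:count}
Let $\lambda\ge1$.
\begin{enumerate}
\item[(a)] For every non-empty $T\subseteq V(G)$, we have $|\{i\in\cI_\lambda:T\subseteq U_i\}|\lesssim\lambda^kMp^{|T|}$. In particular, $|\cI_\lambda|\lesssim\lambda^knpM$.
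\item[(b)] For $j\le3$ and $i_1,\ldots,i_j\in\cI_\lambda$,
$$\sum_ip^{-|A_i\cap(A_{i_1}\cup\cdots\cup A_{i_j})|}\lesssim\lambda^{k+1}M,$$
where the sum is over all $i\in\cI_\lambda$ related to at least one of $i_1,\ldots,i_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At the cost of a constant factor, fix $E$, $A$, and the preimage of each vertex of $T$. Let $x$ be one of these preimages, and let $e=xy$ be an edge of $E$ containing it. For every $\varphi$ being counted, $|B_G(\varphi(e))|\le\lambda/p$. Put $D:=\min\{d,\lambda/p\}\ge1/p$.

Choose the values of $\varphi$ in the order $x$, $y$, and then by increasing distance from $e$. Every value after the first is adjacent to a specified earlier one, so it has at most $d$ choices. Because $r\ge2$, all neighbors of $\varphi(x)$ lie in $B_G(\varphi(e))$, so $\varphi(y)$ has at most $D$ choices. The remaining vertices of $B_H(e)$ are mapped into $B_G(\varphi(e))$, which is by then fixed, so each of them also has at most $D$ choices.

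Assign the factor $D$ to each vertex of $B_H(e)$, including $x$, and the factor $d$ to every other vertex of $H$. The product of these factors is at most $D^ad^{k-a}\le\lambda^kM$. At each of the $|T|$ prescribed vertices, a factor which is at least $1/p$ can be replaced by $1$. This proves the first claim. The second follows by summing over singletons $T$.

(b) If $T=A_i\cap(A_{i_1}\cup\cdots\cup A_{i_j})$ is non-empty, it has boundedly many possible values, and by (a) each contributes $\lesssim\lambda^kM$. If it is empty, note that $U_i$ contains one of the at most $3\lambda/p$ vertices of $B_{i_1}\cup\cdots\cup B_{i_j}$. By (a) there are $\lesssim\lambda^{k+1}M$ such $i$.
\end{proof}

Call a tuple {\it connected} if the relation $\sim$ makes its entries a connected graph. After reordering, each entry other than the first is then related to an earlier one. Applying Lemma \ref{lm:count}(a) to the first entry and (b) to the others, we get for $\ell\le4$
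\begin{equation}\label{eq:connected}
\sum_{(i_1,\ldots,i_\ell)\text{ connected}}p^{-o}e^{-\lambda}\lesssim npM^\ell\sum_{\lambda\ge1}\lambda^{4(k+1)}e^{-\lambda}\lesssim npM^\ell.
\end{equation}
If the embedding in the first entry is restricted to a set $\Psi\subseteq\Phi$, the number of choices for that entry is also $\lesssim|\Psi|$. So \eqref{eq:centered}, \eqref{eq:moment}, and the case $\ell=2$ give
\begin{equation}\label{eq:varlo}
\vr\Big[\sum_{\varphi\in\Psi}K_\varphi\Big]\lesssim M\min\{npM,|\Psi|\}.
\end{equation}
Hence $\vr[\hat N_r(H,G)]\lesssim\nu$ in all cases. Estimating each count in \eqref{eq:f} by $\hat N_r(H,G)$ if $\rho_r(H)=\nu_r(H)$, and by $0$ otherwise, proves the upper bound in part (a).

\subsection{Proof of Part (b)}

For $r=0$ the estimator $\hat N_0(H,G)$ does not involve $d$, so let $r\ge1$. Split the seeds into independent sets $S_1$ and $S_2$ as in Section \ref{sec:clt}. Replacing $p$ by $p'$ changes $\nu$ by a bounded factor, and we write $p$ for $p'$ below.

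Let $\Psi$ be the set of embeddings whose image contains a vertex with at least $k$ neighbors in $S_1$. Membership in $\Psi$ can be read off from the neighbor lists of $S_1$. Using the seeds $S_2$, give the embeddings in $\Psi$ their jackknife weights $(r=1)$ or leave-out weights $(r\ge2)$, and give all other embeddings their cover weights. The resulting estimator is unbiased conditionally on $S_1$. It is therefore enough to bound the expected conditional variances of the sums over $\Psi$ and over $\Phi\setminus\Psi$.

Suppose $pd\le1$. The sum over $\Phi\setminus\Psi$ has conditional variance $\lesssim\nu$ by Lemma \ref{lm:poly}. The sum over $\Psi$ has conditional variance $\lesssim|\Psi|p^{-k}$, by Lemma \ref{lm:poly} or \eqref{eq:varlo} applied with the degree bound $1/p$. Since $\Pr(\varphi\in\Psi)\le k(pd)^k$, its expectation is $\lesssim nd^{2k-1}\le\nu$.

Suppose $pd>1$. The sum over $\Psi$ has conditional variance $\lesssim\nu$ by Lemma \ref{lm:poly} or \eqref{eq:varlo}. The expected conditional variance of the other sum is
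$$\sum_{\varphi,\psi\in\Phi}\Pr(\varphi,\psi\notin\Psi)\cov[K_\varphi,K_\psi],$$
where the $K_\varphi$ are cover weights and all covariances are non-negative. Let $G_\lambda$ be the subgraph induced by the vertices of degree at most $\lambda/p$. If $\lambda\ge1$ is the least integer such that both $\varphi$ and $\psi$ map into $G_\lambda$, then one of their vertices has degree greater than $(\lambda-1)/p$. A Chernoff bound gives $\Pr(\varphi,\psi\notin\Psi)\lesssim e^{-\lambda/2}$. By Lemma \ref{lm:poly}, the covariances of all pairs of embeddings into $G_\lambda$ add up to $\lesssim n(\lambda/p)^{2k-1}$. Summing over $\lambda$ gives the bound $np^{1-2k}$, which is at most $\nu$ because $\gamma\le2k-1$. This proves (b).

\subsection{The Lower Bound: Reduction to Colorful Copies}

We will repeatedly use the following consequence of the definitions.
\begin{itemize}
\item[$(*)$] If $G'$ is a spanning subgraph of $G$, then the sample of $G'$ is determined by $S$ and by those edges of $G'$ which $S$ reveals in $G$.
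\end{itemize}

Write $H\twoheadrightarrow F$ if there is a homomorphism from $H$ to $F$ which is onto $E(F)$, and hence onto $V(F)$. If $H$ and $F$ have the same number of vertices, such a map is an isomorphism. Call $F\in\cH$ {\it maximal} if no other $H\in\cH$ satisfies $H\twoheadrightarrow F$.

\begin{lemma}\label{lm:maximal}
The maximum of $\rho_r$ over $\cH$ is attained at a maximal motif.
\end{lemma}

\begin{proof}
We claim that $H\twoheadrightarrow F$ implies $\rho_r(H)\ge\rho_r(F)$. Clearly $|V(H)|\ge|V(F)|$. A homomorphism does not increase distances, so it maps a set revealing all edges of $H$ to one revealing all edges of $F$. Hence $\tau_r(H)\ge\tau_r(F)$. This proves the claim unless $r\ge2$ and $pd>1$, in which case $\rho_r=np^{1-2k}(pd)^{2(k-a)}$. Let $e'\in E(F)$ attain $a_r(F)$, and let $e\in E(H)$ be mapped to $e'$. Every vertex outside $B_F(e')$ has a preimage outside $B_H(e)$. Hence $|V(H)|-a_r(H)\ge|V(F)|-a_r(F)$, and the claim follows. Thus a maximizer of $\rho_r$ with the largest number of vertices is maximal.
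\end{proof}

From now on $F$ is this maximal motif, and $k,\tau,a,\nu$ refer to $F$. Fix a coloring of $\{1,\ldots,n\}$ by the vertices of $F$, known to the statistician. Call $G$ {\it $F$-colored} if the coloring is a homomorphism from $G$ to $F$, so that each edge of $G$ is colored by an edge of $F$. Let $\Lambda(G)$ be the number of embeddings of $F$ into $G$ which send every $x\in V(F)$ to a vertex of color $x$. The following reduction is a statistical version of an inclusion-exclusion argument from counting complexity (see \cite{cdm,cm}).

\begin{lemma}\label{lm:reduction}
Let $F\in\cH$ be maximal, and let $\mathcal F$ be a family of $F$-colored graphs. The minimax risk for $\Lambda$ over $\mathcal F$ is at most a constant times the minimax risk for $f$ over the spanning subgraphs of members of $\mathcal F$.
\end{lemma}

\begin{proof}
For $E\subseteq E(F)$, let $G_E$ consist of the edges of $G$ with colors in $E$. Then $\sum_E(-1)^{|E(F)\setminus E|}N(H,G_E)$ counts the copies of $H$ in $G$ which use every edge color. There are none unless $H\twoheadrightarrow F$, and for $H=F$ there are $\Lambda(G)$. By maximality,
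\begin{equation}\label{eq:reduction}
c_F\Lambda(G)=\sum_{E\subseteq E(F)}(-1)^{|E(F)\setminus E|}f(G_E).
\end{equation}
By $(*)$, the sample of each $G_E$ can be computed from the sample of $G$. Substitute an estimator of $f$ in \eqref{eq:reduction} and apply Minkowski's inequality.
\end{proof}

\subsection{The Lower Bound: Two Constructions}\label{sec:constructions}

The graphs below consist of $L$ disjoint {\it clusters} and some isolated vertices. A cluster has $k$ color classes, each of size $w$. If $kw\le d$ and $L=\lfloor n/(kw)\rfloor$, then these graphs and their spanning subgraphs belong to $\cG(n,d)$. We will use that a set of at most $j/p$ vertices contains no seed with probability at least $4^{-j}$.

The first construction uses two priors which agree on every incomplete view of a cluster. It is a labeled version of the matching of subgraph counts in \cite{kw}.

\begin{lemma}\label{lm:parity}
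If $pkw\le1$, then the minimax risk $R$ for $\Lambda$ over $F$-colored graphs with $L$ such clusters satisfies
$$R\gtrsim Lw^{2k}\min\{L,(pw)^{-\tau}\}.$$
\end{lemma}

\begin{proof}
Give each cluster a state $z\in\{0,1\}^{E(F)}$. Its classes $x$ and $y$ are completely joined if $z_{xy}=1$, and have no edges between them otherwise. For $\theta\in[0,1]$, let the states be independent under $\Pr_\theta$, with probability mass function
$$2^{-|E(F)|}(1+\theta\chi(z)),\qquad\chi(z):=\prod_{e\in E(F)}(2z_e-1).$$
Every proper subset of the coordinates of $z$ is uniformly distributed, whatever the value of $\theta$. Moreover, $\Lambda$ is $w^k$ times the number of clusters in the state $(1,\ldots,1)$. So $\Lambda$ has mean $\mu_\theta=Lw^k2^{-|E(F)|}(1+\theta)$ and variance at most $Lw^{2k}$.

For a given cluster, let $C$ be the set of colors of its seeds. We give the statistician $S$ and, in each cluster, the coordinates $z_e$ for the edges $e$ revealed by $C$ in $F$. By $(*)$, these data determine the sample. Call the cluster {\it exposed} if $C$ reveals all edges of $F$. This requires $|C|\ge\tau$, so it has probability at most $\pi:=2^k(pw)^\tau$. The likelihood ratio of the data under $\Pr_\theta$ and $\Pr_0$ is the product of $1+\theta\chi(z)$ over the exposed clusters. For $\theta^2=\min\{1,(L\pi)^{-1}\}$, its second moment under $\Pr_0$ is at most $(1+\theta^2\pi)^L\le3$.

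Let $\hat\Lambda$ have maximum risk $R'$. Then $\Ex_\theta[(\hat\Lambda-\mu_\theta)^2]$ and $\Ex_0[(\hat\Lambda-\mu_0)^2]$ are both at most $2R'+2Lw^{2k}$. By the Cauchy--Schwarz inequality,
$$\mu_\theta-\mu_0\le\Ex_\theta|\hat\Lambda-\mu_\theta|+\Ex_\theta|\hat\Lambda-\mu_0|\le(1+\sqrt3)\sqrt{2R'+2Lw^{2k}}.$$
Hence $R+Lw^{2k}\gtrsim\theta^2L^2w^{2k}\gtrsim Lw^{2k}\min\{L,(pw)^{-\tau}\}$.

Finally, a cluster contains no seed with probability at least $\frac14$, and then nothing is learned about its state. The clusters are independent given the data, so the Bayes risk under $\Pr_0$ gives $R\gtrsim Lw^{2k}$. The two bounds together prove the lemma.
\end{proof}

For $pd\le1$, take $w=\lfloor d/k\rfloor$, so that $w\asymp d$ and $L\asymp n/d$. Lemmas \ref{lm:reduction} and \ref{lm:parity} then give $\cR_r(f;n,d,p)\gtrsim\rho_r(F)$.

Now let $pd>1$. Put $b:=\min\{\lfloor1/p\rfloor,\lfloor d/k\rfloor\}$, $t:=\lfloor d/(kb)\rfloor$, and $w:=tb$. Then $b\asymp1/p$, $t\asymp pd$, $w\asymp d$, and $L\asymp n/d$. Divide each class into $t$ numbered {\it groups} of size $b$. Fix an edge $e=xy$ of $F$, chosen to attain $a_r(F)$ if $r\ge2$.

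The edges of color $e$ will be divided into $Q$ {\it switches}. Each switch is entirely present or entirely absent, independently with probability $\frac12$, and is associated with a set of vertices called its {\it guard}. Other pairs of classes with adjacent colors are completely joined within each cluster, unless stated otherwise.
\begin{itemize}
\item[--] For $r=0$, a switch consists of all edges from one group of color $x$ to the class $y$ of its cluster. Its guard is that group. Here $Q=Lt$, and we put $\Delta:=bw^{k-1}$.
\item[--] For $r=1$, a switch consists of all edges between a group of color $x$ and a group of color $y$ in the same cluster. Its guard is the union of these two groups. Here $Q=Lt^2$, and we put $\Delta:=b^2w^{k-2}$.
\item[--] For $r\ge2$, call the $a$ colors in $B_F(e)$ {\it inner}. Between two adjacent inner colors, join only the groups with the same number. The $j$-th switch of a cluster consists of all edges between the $j$-th groups of colors $x$ and $y$. Its guard is the union of the $j$-th groups of all inner colors. Here $Q=Lt$, and we put $\Delta:=b^aw^{k-a}$.
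\end{itemize}

In each case, $\Lambda$ equals $\Delta$ times the number of switches present. For $r\ge2$ this holds because the inner colors induce a connected subgraph of $F$, so the inner vertices of a colorful copy lie in groups with the same number.

If a guard contains no seed, then no edge of its switch is revealed, even when all switches are present. This is clear for $r\le1$. For $r\ge2$, a path of length at most $r-1$ starting from an endpoint of the switch uses only inner colors, and therefore stays inside the guard. By $(*)$, given the sample, the switches whose guards contain no seed remain independent and uniform, and are independent of the other switches. A guard has at most $k/p$ vertices, so the Bayes risk for $\Lambda$ is at least $4^{-k-1}Q\Delta^2$. In the three cases, $Q\Delta^2$ is of order
$$nd^{2k-2}p^{-1},\qquad nd^{2k-3}p^{-2},\qquad nd^{2k-2a}p^{1-2a},$$
respectively, which in each case equals $\nu_r(F)$. Lemmas \ref{lm:maximal} and \ref{lm:reduction} now complete the proof of Theorem \ref{thm:main}. \qed

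\section{Discussions and Future Directions}\label{sec:discussion}

Theorem \ref{thm:main} shows that link tracing helps in two different ways. When $pd\le1$, additional waves reduce the number of seeds which must fall near the same copy of the motif. When $pd>1$, the error comes from edges which lie in small balls, and additional waves limit the number of copies that such an edge can carry.

Several questions remain open. We have not identified the sharp constants. Theorem \ref{thm:clt} gives only a sufficient condition, and it would be desirable to characterize asymptotic normality for the leave-out weights, as was done in \cite{bdm} for subgraph sampling. Our rates are worst-case rates under a bound on the maximum degree, and classes of graphs with a prescribed heavy-tailed degree sequence may behave differently. Finally, we have assumed that neighbor lists are reported in full. It would be useful to know how much of the gain survives when they are truncated or noisy.

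\appendix

\section{Proof of Theorem \ref{thm:kw}}\label{app:kw}

Note that $d/p^{k-1}$ attains the maximum in the theorem when $pd\le1$, and $d^{k-2}/p^2$ attains it when $pd>1$.

\subsection{The Upper Bound}

Restrict the sum \eqref{eq:est} to the set $\Psi$ of induced embeddings, so that $|\Psi|\lesssim s$. For $pd\le1$ use the weights $Y_{\varphi(C)}$, where $C$ is any set of $k-1$ vertices of $H$. For $pd>1$ use the jackknife weights. A weight is non-zero only if at least $k-1$ vertices of the copy are seeds, and then the sample shows whether the copy is induced. By Lemma \ref{lm:poly}, the variance is $\lesssim sd^k(pd)^{-(k-1)}$ in the first case and $\lesssim sd^k(pd)^{-2}$ in the second. The estimator $0$ has risk at most $s^2$.

\subsection{The Lower Bound for $pd\le1$}

The clique $K_k$ is a maximal motif in \eqref{eq:ind}, and $\tau_1(K_k)=k-1$. Let $w\ge1$ be the largest integer with $kw\le d$ and $\binom{kw}k\le s$, and let $L:=\lfloor s/\binom{kw}k\rfloor$. Then $Lw^k\asymp s$. Every graph made of $L$ clusters with $kw$ vertices each has degrees at most $d$ and at most $s$ induced copies of $H$. By Lemmas \ref{lm:reduction} and \ref{lm:parity}, the risk is $\gtrsim\min\{s^2,sw/p^{k-1}\}$. If $w=\lfloor d/k\rfloor$, this is the required bound. Otherwise $s\lesssim w^k\le w/p^{k-1}$, and the risk is $\gtrsim s^2$.

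\subsection{The Lower Bound for $pd>1$}

Here we need a cluster in which one switch controls all induced copies of $H$. Let $xy\in E(H)$ and $1\le b\le w$. Replace $x$ and $y$ by sets $V_x$ and $V_y$ of size $b$, and every other vertex of $H$ by a set of size $w$. Join these sets completely along the edges of $H$, and let the edges between $V_x$ and $V_y$ form the switch.

\begin{lemma}\label{lm:gadget}
The edge $xy$ and the edges inside the sets can be chosen so that the cluster has no induced copy of $H$ when the switch is absent, and has $\Delta(b,w)$ induced copies when it is present, where
$$b^2w^{k-2}\le\Delta(b,w)\le b^2(kw)^{k-2}.$$
\end{lemma}

\begin{proof}
The lower bound on $\Delta(b,w)$ always holds, by taking one vertex from each set.

Suppose first that no two vertices of $H$ have the same closed neighborhood. Take any edge $xy$ and make every set a clique. Two vertices of the same set have equal closed neighborhoods in every induced subgraph containing them. So an induced copy of $H$ has exactly one vertex in each set. Such a choice of vertices induces $H$ if the switch is present, and a graph with fewer edges if it is absent.

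Otherwise, let $x$ and $y$ have the same closed neighborhood, and make every set independent. Call two vertices {\it twins} if they have the same open neighborhood, and let $g$ be the number of twin classes of $H$. A twin $z\ne x$ of $x$ would be adjacent to $y$ but not to $x$, which is impossible. So $\{x\}$ is a twin class, and so is $\{y\}$. The twin classes of $H$ therefore divide the cluster into $g$ parts, including $V_x$ and $V_y$, each of which consists of mutual twins in either position of the switch. Twins remain twins in induced subgraphs, so an induced copy of $H$ must meet all $g$ parts. In particular it meets $V_x$ and $V_y$, which gives the upper bound. If the switch is absent, then all vertices of $V_x\cup V_y$ are twins. Every induced subgraph then has at most $g-1$ twin classes, and is not isomorphic to $H$.
\end{proof}

Put $w_0:=\lfloor d/k\rfloor$ and $b_0:=\min\{\lfloor1/p\rfloor,w_0\}$. Consider the sequence of pairs
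$$(b,w)=(1,1),(2,2),\ldots,(b_0,b_0),(b_0,b_0+1),\ldots,(b_0,w_0).$$
Along it, $\Delta(b,w)$ starts at $1$, changes by a bounded factor at each step, and ends at a value $\asymp d^{k-2}/p^2$. Hence some pair satisfies $\Delta\le s$ and $\Delta\asymp\min\{s,d^{k-2}/p^2\}$. Take $\lfloor s/\Delta\rfloor$ disjoint clusters with these parameters and independent uniform switches. All resulting graphs lie in the required class. With probability at least $\frac1{16}$, the set $V_x\cup V_y$ of a given cluster contains no seed, and then nothing is learned about its switch. The Bayes risk is therefore $\gtrsim\lfloor s/\Delta\rfloor\Delta^2\asymp s\Delta$, as required. \qed

\section{Proofs of Theorem \ref{thm:clt} and Corollary \ref{cor:ci}}\label{app:clt}

Put $\eta_n:=\sigma_n^2/\nu$. We have shown that $\eta_n\lesssim1$, and by hypothesis $\eta_n\gg\delta_n^{1/3}$. In particular, $\delta_n\to0$.

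If $pd\le1$ or $r\le1$, then Lemma \ref{lm:poly} with $|\Phi|\le nd^{k-1}$ gives
$$|\kappa_\ell(\hat N_r(H,G_n))|\lesssim_\ell\delta_n^{\ell/2-1}\nu^{\ell/2}.$$
For $\ell\ge3$, the $\ell$-th cumulant of the standardized estimator is thus $\lesssim_\ell(\delta_n^{1-2/\ell}/\eta_n)^{\ell/2}\to0$ in absolute value. The CLT follows by the method of moments.

Now let $pd>1$ and $r\ge2$, and use the notation of Section \ref{sec:lo}. Note that $1/(np)\le\delta_n$. Unrelated terms $Z_i$ need not be independent, but \eqref{eq:centered} is enough for Stein's method, as in \cite{cj}. Define
$$W:=\sum_iZ_i,\qquad\sigma^2:=\vr[W]\asymp\sigma_n^2,\qquad T_i:=\sum_{i'\sim i}Z_{i'},\qquad\mathcal V:=\sum_iZ_iT_i,$$
so that $\Ex[\mathcal V]=\sigma^2$. By \cite[Lemma 2.4]{cgs}, the Wasserstein distance between $W/\sigma$ and $N(0,1)$ is at most the supremum of $|\Ex[(W/\sigma)g(W/\sigma)-g'(W/\sigma)]|$ over functions $g$ with $|g'|\le1$ and $|g''|\le2$. By \eqref{eq:centered}, $\Ex[Z_i\,g((W-T_i)/\sigma)]=0$. A Taylor expansion about $W/\sigma$ therefore gives
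\begin{equation}\label{eq:stein}
\operatorname{Wass}(W/\sigma,N(0,1))\le\frac1{\sigma^3}\sum_i\Ex\big[|Z_i|T_i^2\big]+\frac{\sqrt{\vr[\mathcal V]}}{\sigma^2}.
\end{equation}
The sum involves only connected triples. By \eqref{eq:moment} and \eqref{eq:connected}, it is $\lesssim npM^3\le\delta_n^{1/2}\nu^{3/2}$.

\begin{lemma}\label{lm:V}
$\vr[\mathcal V]\lesssim\delta_n\nu^2$.
\end{lemma}

\begin{proof}
We have to sum $\cov[Z_{i_1}Z_{i_2},Z_{i_3}Z_{i_4}]$ over $i_1\sim i_2$ and $i_3\sim i_4$. By \eqref{eq:moment}, each term is $\lesssim p^{-o}e^{-\lambda}$ in absolute value, where $o$ and $\lambda$ refer to the quadruple. By \eqref{eq:connected}, the connected quadruples contribute $\lesssim npM^4\le\delta_n\nu^2$.

For any other quadruple, $A:=A_{i_1}\cup A_{i_2}$ is disjoint from $B_{i_3}\cup B_{i_4}$, and $A':=A_{i_3}\cup A_{i_4}$ is disjoint from $B_{i_1}\cup B_{i_2}$. Put $\Gamma:=(\Gamma_{i_1}\cup\Gamma_{i_2})\setminus A$ and $\Gamma':=(\Gamma_{i_3}\cup\Gamma_{i_4})\setminus A'$. Then $Z_{i_1}Z_{i_2}$ is a function of $(X_v)_{v\in A}$ multiplied by $\ind\{S\cap\Gamma=\emptyset\}$, and similarly for $Z_{i_3}Z_{i_4}$. Since $A$, $A'$, and $\Gamma\cup\Gamma'$ are pairwise disjoint,
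$$\big|\cov[Z_{i_1}Z_{i_2},Z_{i_3}Z_{i_4}]\big|=\big(1-(1-p)^{|\Gamma\cap\Gamma'|}\big)\,\big|\Ex[Z_{i_1}Z_{i_2}Z_{i_3}Z_{i_4}]\big|\lesssim p\,|\Gamma\cap\Gamma'|\,p^{-o}e^{-\lambda}.$$

We sum this bound over the quadruples of level $\lambda$ using Lemma \ref{lm:count}, omitting fixed powers of $\lambda$. The pairs $(i_1,i_2)$, with their overlap factor, contribute $npM^2$. A vertex $u\in\Gamma\cap\Gamma'$ can then be chosen in at most $2\lambda/p$ ways, which cancels the factor $p$. By symmetry we may assume $u\in B_{i_3}$. Then $U_{i_3}$ meets $B_G(\{u\})$, which has $\lesssim d^{r-1}$ vertices, so there are $\lesssim pd^{r-1}M$ choices for $i_3$. Finally, $i_4$ with its overlap factor contributes $M$. Summing over $\lambda$ against $e^{-\lambda}$ gives a total of $\lesssim np^2d^{r-1}M^4=\delta_n\nu^2$.
\end{proof}

The right side of \eqref{eq:stein} is therefore $\lesssim\delta_n^{1/2}(\eta_n^{-3/2}+\eta_n^{-1})\to0$. This proves Theorem \ref{thm:clt}.

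In Corollary \ref{cor:ci}, the $J$ estimates are independent and identically distributed. After standardization they converge jointly to independent $N(0,1)$ variables, so their Student statistic converges to the $t_{J-1}$ distribution. The bound on the length follows from $\Ex[\hat\sigma^2]\lesssim_J\nu_r(H)$. \qed

\section{Proofs of Results from Section \ref{sec:other}}\label{app:other}

Since $|f|\lesssim nd^{k-1}$ on $\cG(n,d)$, we may truncate all estimators so that their squared error is always $\lesssim n^2d^{2k-2}$.

\subsection{Proof of Corollary \ref{cor:fixed}}

Let $R(m)$ be the minimax risk with $m$ seeds. Given its size, a Bernoulli seed set is uniformly distributed, and seeds can always be discarded. Chernoff bounds for the size therefore give constants $C,c>0$ such that
$$\cR_r\Big(f;n,d,\frac{2m}n\Big)-Cn^2d^{2k-2}e^{-cm}\le R(m)\le\cR_r\Big(f;n,d,\frac m{2n}\Big)+Cn^2d^{2k-2}e^{-cm}.$$
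By Theorem \ref{thm:main}, both risks $\cR_r$ are $\asymp\max_H\rho_r(H)$, evaluated at $p=m/n$. Since $pd\le m$, Definition \ref{def:exp} shows that this maximum is at least $n^2d^{2k-2}m^{-2k}$. The exponential terms can thus be absorbed once $m\ge m_0$. \qed

\subsection{Proof of Proposition \ref{ppn:seq}}

For the upper bound with $md\le n$ we use the method of Knuth \cite{knuth}. Fix a rooted spanning tree of $H\in\cH$. Send the root to a uniform vertex of $G$, and every other vertex to a uniform neighbor of the image of its parent. If this produces an embedding of $H$, output the reciprocal of its probability; otherwise output $0$. Such a trial reads at most $k$ lists. Its output has mean $|Aut(H)|N(H,G)$ and is at most $nd^{k-1}$. Averaging $\lfloor m/(k|\cH|)\rfloor$ trials for each $H$, or using the estimator $0$ if this number vanishes, gives risk $\lesssim n^2d^{2k-2}/m$.

If $md>n$, use neighborhood sampling with $p=m/(2n)$, and output $0$ if there are more than $m$ seeds. By Theorem \ref{thm:main} and a Chernoff bound, the risk is $\lesssim n^3d^{2k-3}/m^2+n^2d^{2k-2}e^{-m/6}\lesssim n^3d^{2k-3}/m^2$.

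For the lower bound, let $F\in\cH$ have $k$ vertices, so that $F$ is maximal. By \eqref{eq:reduction}, a design for $f$ with budget $m$ gives a design for $\Lambda$ with budget $m':=2^{|E(F)|}m$, whose risk is larger by at most a constant factor. Take the construction for $r=1$ from Section \ref{sec:constructions}, but with
$$b:=\min\{\lfloor d/k\rfloor,\lfloor n/(4km')\rfloor\},$$
which is at least $1$ if $c$ is small. Then $t\asymp\max\{1,md/n\}$ and $Lt\ge2m'$. One neighbor list involves at most $t$ switches, so the design inspects at most $j:=m't\le Q/2$ switches. We may assume that it inspects exactly $j$.

Let $\theta$ be uniform on $[0,1]$, and given $\theta$ let the switches be independent $\operatorname{Ber}(\theta)$ variables. For any selection rule, the inspected values are independent $\operatorname{Ber}(\theta)$ variables given $\theta$, so the expected posterior variance of $\theta$ is $1/(6(j+2))$. Given $\theta$ and the data, the number of uninspected switches which are present has mean $(Q-j)\theta$. Since $\Delta Q=Lw^k\asymp nd^{k-1}$, the Bayes risk for $\Lambda$ is at least
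$$\frac{\Delta^2(Q-j)^2}{6(j+2)}\gtrsim\frac{n^2d^{2k-2}}{mt}\asymp\frac{n^2d^{2k-2}}m\min\Big\{1,\frac n{md}\Big\}.$$
This completes the proof. \qed

\end{document}
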